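# Bosonization of interacting non-relativistic fermions on a circle: Tomonaga's criterion up to logarithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the low-lying spectrum of $N$ interacting non-relativistic fermions on a circle is that of Tomonaga's boson, with the correct multiplicities and no further states. The interaction need not be weak or repulsive. Its range may be anything from a power of $\log N$ particle spacings to the size of the circle. The ground state energy is given by a collective field expansion, up to an error smaller than any power of $1/N$. Our bound on the strength of an attraction is optimal: beyond it the boson spectrum can be wrong although all boson frequencies are still real.

## 1. Introduction

Dhar and Mandal [1] applied the exact bosonization of [2] to $N$ non-relativistic fermions on a circle. For free fermions they found a massless boson at large $N$ and low energy, with a cubic self-interaction. For interacting fermions they argued, without an error estimate, that the boson description survives if the range of the force is much larger than the particle spacing. In this work we prove it, provided the ratio $R$ of these two lengths exceeds a power of $\log N$.

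The criterion $R\gg1$ is due to Tomonaga [3], who linearized the dispersion relation and assumed that there are no holes deep in the fermi sea. The linearized model was solved exactly by Mattis and Lieb [4], and Haldane [5] argued that its spectrum is universal; see [6] for a review. With the true dispersion relation, the rigorous renormalization group gives correlation functions and Luttinger liquid relations, but requires small coupling [7, 8]. Rigorous bosonization in two and three dimensions gives the correlation energy and the collective excitations for forces with a range comparable to the box [9, 10, 11]. Complete low-lying spectra are known for mean-field Bose gases [12]. We know of no earlier proof of the complete low-lying spectrum of Tomonaga's model, even for $R\sim N$.

The difficulty is one of scales. At unit density the level spacing is of order $1/N$. The terms dropped by Tomonaga, although small locally, shift the energy by an amount proportional to $N$. We therefore construct the ground state to all orders, and then map it to the free fermi sea by an almost linear change of the particle coordinates. This map carries the counting of states from the free system to the interacting one.

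Several tools are borrowed. We use collective variables [13] and wave functions of Jastrow–Feenberg type [14]. Approximate transport maps built from loop equations come from random matrix theory [15], and the comparison of spectra through transport appears in [16]. Our local estimate uses geometric localization [17] and Agmon's method [18], and is similar in spirit to screening for Coulomb gases [19].

The paper is arranged as follows. Sec 2 recalls collective variables and Sec 3 states the result. Sec 4 shows that density fluctuations are small everywhere on the circle. Sec 5 constructs the ground state, and Sec 6 derives the spectrum. Sec 7 treats strong attraction, and Sec 8 contains a summary. Two technical estimates are proved in Appendices A and B.

## 2. Review of collective variables

We set $\hbar=2m=1$ and work at unit density on $\mathbb T=\mathbb R/N\mathbb Z$, with $N$ odd. Momenta $k$ lie in $(2\pi/N)\mathbb Z$. Define
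$$
u(x)=\sum_j\delta(x-x_j)-1,\qquad \rho_k=\sum_je^{-ikx_j},\qquad \phi=\partial^{-1}u,
$$
where $\phi$ has mean zero. The free ground state and its energy are
$$
\Delta=\prod_{i<j}\sin\frac{\pi(x_i-x_j)}N,\qquad E_F=\frac{\pi^2(N^2-1)}{3N}.
$$

A particle or hole of momentum $2\pi j/N$ costs $(2\pi/N)^2|j^2-N^2/4|$. Excitations of energy $O(1/N)$ therefore lie within $O(1)$ levels of the fermi points, where they are labeled by two partitions and an integer $\nu$. This gives the free levels of [1]:
$$
E-E_F=\frac{4\pi^2}{N}\Big[\nu^2+\sum_{l\ne0}|l|\,n_l+O(1/N)\Big],\qquad \nu\in\mathbb Z,\quad n_l=0,1,\dots \tag{2.1}
$$

For a polynomial $P$ in the $\rho_k$, put $P'=\delta P/\delta u$ and $DP=\partial P'$, so that $\partial P/\partial x_j=DP(x_j)$. Let $\mathcal H$ be the Hilbert transform, with symbol $-i\,\mathrm{sgn}\,k$.

Let $a(x)$ be a trigonometric polynomial whose coefficients are polynomials in the $\rho_k$. It defines a vector field $(a(x_1),\dots,a(x_N))$. The divergence of this field with respect to the weight $\Delta^2e^{-2sS}$ is
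$$
\mathrm{div}_s\,a=2\pi\!\int\! a\,(\mathcal Hu+u\mathcal Hu)-2s\!\int\!(1+u)\,a\,DS+\Theta a, \tag{2.2}
$$
where
$$
\Theta a=\int(1+u(x))\,\partial_y\frac{\delta a(x)}{\delta u(y)}\Big|_{y=x}dx .
$$
The first term of (2.2) is the Fourier form of $\frac\pi N\sum_{i,j}(a(x_i)-a(x_j))\cot\frac{\pi(x_i-x_j)}N$, with diagonal terms $a'(x_j)$. It is a finite sum, because after symmetrization only pairs of momenta of the same sign contribute to $u\mathcal Hu$.

For $H=-\sum\partial_j^2+V$ and $\Phi=\Delta e^{-S}$ we have
$$
\mathcal V:=\frac{H\Phi}{\Phi}=E_F+V+\mathrm{div}_0\,DS-\int(1+u)(DS)^2. \tag{2.3}
$$
We also use two standard identities. For symmetric Lipschitz functions $f$ and $\theta$, with $\theta$ real, and for $H\Psi=E\Psi$,
$$
\langle\Phi f,H\Phi f\rangle=\int(|\nabla f|^2+\mathcal V|f|^2)\Phi^2,\qquad
\langle\theta\Psi,(H-E)\theta\Psi\rangle=\langle\Psi,|\nabla\theta|^2\Psi\rangle. \tag{2.4}
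$$

## 3. Interacting non-relativistic fermions on a circle

### 3.1 The spectrum

The hamiltonian, acting on antisymmetric functions, is
$$
H=-\sum_j\partial_j^2+V,\qquad V=\frac{\pi^2}{N}\sum_{k\ne0}v(Rk)\,|\rho_k|^2 .
$$
This is the density-density interaction of [1], with range $R$. The function $v$ is fixed, real, even and Schwartz. We assume $|v(q)|\le Ce^{-|q|^\alpha}$ for some $\alpha>0$; a Gaussian potential is an example. Tomonaga's frequencies are
$$
\omega(k)=2\pi|k|\,c(k),\qquad c(k)=\sqrt{1+v(Rk)} .
$$
Let $E_0\le E_1\le\cdots$ be the eigenvalues of $H$. Let $\varepsilon_0\le\varepsilon_1\le\cdots$ list, with multiplicity, the numbers
$$
\nu^2+\sum_{l\neq0}|l|\,c_l\,n_l,\qquad c_l=c(2\pi l/N). \tag{3.1}
$$

**Theorem.** *Suppose $\min v>-2/3$. There is $p_0$, depending only on $v$, such that for every fixed $n$, as $N\to\infty$ through odd values and uniformly in $(\log N)^{p_0}\le R\le N$,*
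$$
E_n-E_0=\frac{4\pi^2}{N}\Big[\varepsilon_n+O(R^{-1/10})\Big], \tag{3.2}
$$
$$
E_0=E_F+\frac12\sum_{k\neq0}\big(\omega(k)-2\pi|k|\big)+O(NR^{-3}). \tag{3.3}
$$
*Moreover, $E_0$ differs by less than any power of $1/N$ from the number $E_*$ constructed in Sec 5.2.*

For $v=0$, (3.2) is the boson spectrum found in [1]. For $R\ll N$ it describes a massless boson of velocity $2\pi\sqrt{1+v(0)}$, with an unchanged $\nu^2$ term. There is no upper bound on $v$.

### 3.2 Conventions

Constants $C$ and $\gamma>0$ may depend on $v$ and $n$. We write $A\lesssim A'$ if $A\le C(\log N)^{C'}A'$, with $C'$ depending only on $v$. By taking $p_0$ large, we can absorb such factors into a fixed small power of $R$. A quantity is *negligible* if it is smaller than every power of $1/N$. We use the scales
$$
r=\lfloor R^{1/2}\rfloor,\quad b=R^{3/4},\quad K=R^{4/5},\quad \delta=R^{-1/9},\quad m=\lceil\log N\rceil .
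$$

Fix an even function $\chi$ whose Fourier transform is smooth, takes values in $[0,1]$, equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Let $\chi_\ell$ be the periodization of $\ell^{-1}\chi(x/\ell)$.

Multiplying $v(q)$ by $\hat\chi(q/(\log N)^{2/\alpha})$ changes $H$ negligibly and keeps the Schwartz seminorms of $v$ bounded. So we may assume $v(Rk)=0$ for $|k|>\Lambda$, where $\Lambda=2(\log N)^{2/\alpha}/R$.

## 4. Density fluctuations

Divide $\mathbb T$ into cells of integer lengths between $r$ and $2r$. Let $U\geq-1$ be the step function obtained by averaging $u$ over each cell. Then
$$
u=U+\partial\eta,\qquad |\eta|\le2r(1+U), \tag{4.1}
$$
where $\eta$ vanishes at the cell edges. The excess Thomas–Fermi energy density is $\pi^2F(U)$, with
$$
F(U)=U^2+U^3/3\ \ge\ \tfrac23U^2 .
$$
This inequality is the origin of the number $2/3$ in the Theorem.

**Lemma 1.** *For every $x_0\in\mathbb T$,*
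$$
H-E_0\ge\gamma Q-Cr,\qquad Q=\int(1+|x-x_0|/R)^{-2}F(U)\,dx .
$$

The proof is in Appendix A. The important point is that the error $Cr$ does not grow with $N$ at fixed $R$.

**Lemma 2.** *In any eigenstate with $E\le E_0+1$, we have $\|\chi_b*u\|_\infty\le\delta/2$ except with negligible probability.*

*Proof.* Put $\xi=(\chi_b*u)(x_0)$. By (4.1) and Cauchy–Schwarz,
$$
\xi^2\le C(Q+r)/b,\qquad |\nabla\xi|^2\le Cb^{-3}(1+Q/b).
$$
Use (2.4) with $\theta=e^{\pm b\xi}$. Together with Lemma 1 this gives $\langle(Q-C'r)e^{\pm2b\xi}\rangle\le0$. Hence the region $Q>2C'r$ contributes no more to $\langle e^{\pm2b\xi}\rangle$ than the region $Q\le C'r$, and
$$
\langle e^{\pm2b\xi}\rangle\le2e^{C\sqrt{rb}} .
$$
So $|\xi|\le CR^{-1/8}$ except with probability $4e^{-\sqrt{rb}}$, which is negligible. Since $\xi$ is $CN$-Lipschitz in $x_0$, a union bound over a grid of spacing $N^{-2}$ finishes the proof. ∎

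Let $\mathcal G$ be the set where $\|\chi_b*u\|_\infty\le\delta$. Let $\theta_0$ be a Lipschitz cutoff supported in $\mathcal G$, equal to $1$ where this norm is at most $\delta/2$, and with $|\nabla\theta_0|\le N^C$. On $\mathcal G$,
$$
\sum_jf(x_j)\le2\int f\qquad\text{if } f\ge0\text{ has momenta at most }1/b. \tag{4.2}
$$
In particular, every arc of length $b$ contains $O(b)$ particles.

## 5. The ground state to all orders

### 5.1 Norms

For a measure $\mu$ on $\mathbb T$, set $|\mu|=\sup_{t\ge0}\|e^{-t\omega}\mu\|_1$, where $\|\cdot\|_1$ is the total variation.

A *density* $A(x)$ is a polynomial in $u$ which is a sum or integral of terms $\lambda\prod_{i=1}^d(\mu_i*u)(x)$. Its norm $\|A\|$ is the infimum of $\sum|\lambda|\,\delta^d\prod|\mu_i|$ over such representations. A *functional* is $P=\int A$, with $\|P\|=\inf\|A\|$. We also allow expressions linear in an auxiliary mean-zero function $g$. Each term then has one more factor $\mu*g$, of weight $|\mu|$.

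The *bandwidth* is the largest value of $\sum|k_i|+|\sum k_i|$ among the Fourier monomials that occur, with the momentum of $g$ included. All our polynomials have degree $\lesssim1$ and bandwidth at most $B$. Here $B$ is either $1/b$ or $B_0=10m^2\Lambda$. In both cases $B^2\le\delta^3$.

Let $\Omega$ multiply $\prod\rho_{k_i}$ by $\sum\omega(k_i)$, so that $\Omega P=-2\pi\int DP\,c\mathcal Hu$. Appendix B proves the following rules:
$$
\begin{gathered}
\|AA'\|\le\|A\|\|A'\|,\qquad \|\mathcal HA\|\lesssim\|A\|,\qquad \|\partial A\|\lesssim B\|A\|,\qquad \|P'\|\lesssim\|P\|/\delta,\\
\Big\|\int uA\Big\|\lesssim\delta\|A\|,\qquad \Big\|\int A\,u\mathcal Hu\Big\|+\|\Theta A\|\lesssim\delta^2\|A\|,\qquad \|D\Omega^{-1}P\|\lesssim\|P\|/\delta .
\end{gathered} \tag{5.1}
$$
In the last rule $P$ has no constant term and no $g$. Bandwidth is subadditive under products, and the other operations do not increase it.

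A polynomial of bandwidth $B$ is unchanged if $u$ is replaced by $\chi_{1/B}*u$. So on the set
$$
\|\chi_{1/B}*u\|_\infty\le\delta \tag{5.2}
$$
we have $|A(x)|\le\|A\|$. If $A$ is linear in $g$, we have instead $\|A\|_{L^q}\le\|A\|\,\|g\|_{L^q}$.

### 5.2 The wave function

We seek $S=\sum_{p=0}^mS_p$ making (2.3) constant. Write $y_p=DS_p$, and start from
$$
S_0=\frac\pi2\int u\,(c-1)|\partial|^{-1}u,\qquad y_0=-\pi(c-1)\mathcal Hu .
$$
Since $c^2=1+v$, we have $V+2\pi\int y_0\mathcal Hu-\int y_0^2=0$. For $p\ge1$, define $S_p$ and the constant $e_p$ by
$$
\Omega S_p+e_p=2\pi\!\int\! y_{p-1}u\mathcal Hu+\Theta y_{p-1}-\sum_{\substack{i+j=p\\ i,j\ge1}}\int y_iy_j-\sum_{i+j=p-1}\int u\,y_iy_j , \tag{5.3}
$$
where $S_p$ has no constant term. Set $E_*=E_F+\sum_{p=1}^me_p$ and $\Phi=\Delta e^{-S}$.

**Lemma 3.** *On the set (5.2), $\mathcal V-E_*$ is negligible. Also $\|y_0\|\lesssim\delta$ and $\sum_{p\ge1}\|y_p\|\lesssim\delta^2$, and $E_*$ satisfies (3.3).*

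*Proof.* By induction, $S_p$ has degree at most $p+2$, and bandwidth at most $4p\Lambda$ for $p\geq1$. By (5.1), $\|y_0\|\lesssim\delta$. We claim that
$$
\|y_p\|\le L^{2p-1}\delta^{p+1}\qquad(1\le p\le m),
$$
where $L$ is a fixed high power of $\log N$. Assume this for smaller indices. The right side of (5.3) then has norm $\lesssim L^{2p-2}\delta^{p+2}$, with an implied factor independent of $L$ and $p$. The last rule of (5.1) gives the claim if $L$ exceeds the resulting factor.

The terms of (2.3) left over are those of the form (5.3) with $p>m$. Their total norm is $\lesssim(L^2\delta)^m$, which is negligible because $L^2\delta\le\delta^{1/2}$.

Finally, $e_1=\Theta y_0=\pi\sum_k|k|(c(k)-1)$. Since $S_1$ is purely cubic, $e_2=0$. The $e_p$ do not depend on the parameter $\delta$ in the norm, so we may repeat the estimate with $B=B_0$ and $\delta=B_0^{2/3}$. This gives
$$
\sum_{p\ge3}|e_p|\le N\sum_{p\geq3}\|\Theta y_{p-1}\|\lesssim NB_0^{10/3}\lesssim NR^{-10/3}. \qquad ∎
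$$

Apply Lemma 2 to the ground state, and use (2.4) with the cutoff $\theta_0$. Lemma 3 then gives
$$
E_0\ge E_*-\text{negligible}. \tag{5.4}
$$

### 5.3 Solving the loop equation

Put $c_s=1+s(c-1)$ for $0\le s\le1$. For a functional $Y$, let $Y_d$ be its part of degree $d$ in $u$.

**Lemma 4.** *Let $Y$ be a functional linear in $g$, with $\|Y\|\lesssim\delta$ and bandwidth at most $B/2$. Let $g$ be either a fixed function with $\|g\|_\infty\le N$, or $g=\phi$. Then there is a density $a$, linear in $g$, smooth in $s$ and of bandwidth at most $B$, such that on (5.2)*
$$
\mathrm{div}_s\,a=Y+\text{constant}+\text{negligible}.
$$
*The constant is absent if $g$ is fixed. Moreover, $\|a-a^{(1)}\|\lesssim\delta$, where*
$$
a^{(1)}=\frac1{2\pi c_s}\mathcal H\sum_{d\ge1}\frac{Y_d'}{d},\qquad\|a^{(1)}\|\lesssim\|Y\|/\delta ,
$$
*and the derivative $Y_d'$ is taken at fixed $g$.*

*Proof.* There is no term with $d=0$, because $g$ has mean zero. Euler's identity gives $2\pi\int a^{(1)}c_s\mathcal Hu=Y$. With $y_+=\sum_{p\ge1}y_p$, equation (2.2) becomes
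$$
\mathrm{div}_s\,a^{(1)}-Y=2\pi\!\int\! a^{(1)}u\mathcal Hu-2s\!\int\! a^{(1)}\big(uy_0+(1+u)y_+\big)+\Theta a^{(1)} .
$$
For fixed $g$, the right side is linear in $g$ and has norm $\lesssim\delta^2\|a^{(1)}\|\lesssim\delta\|Y\|$.

For $g=\phi$, $\Theta$ also acts on the factor $\mu*\phi$. It replaces this factor by $\mu(\mathbb T)/N-(\chi_{1/B}*\mu)(0)$, which is $O(B|\mu|)$. The result is a functional $P$ without $g$, of norm $\lesssim B\|a^{(1)}\|$. Apart from its constant term, we rewrite it by Euler's identity:
$$
P_d=-\frac1d\int\phi\,DP_d . \tag{5.5}
$$
This is again linear in $g=\phi$, with norm $\lesssim B^2\delta^{-1}\|a^{(1)}\|\lesssim\delta\|Y\|$.

Repeat the construction on minus the remainder, for $m$ steps in all. Each step gains a factor $\lesssim\delta$. It adds at most $4m\Lambda$ to the bandwidth and $m+2$ to the degree. The last remainder is negligible. ∎

### 5.4 Rigidity

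Label the particles in cyclic order, with $x_1<\dots<x_N<x_1+N$. Then
$$
\max\phi-\min\phi=1+\max_{i,j}|x_i-x_j-(i-j)| .
$$
Let $\mathcal R_K$ be the set where this quantity is at most $K$.

**Lemma 5.** *Fix $A$. In an eigenstate $\Psi$ with $E\le E_0+1$ and $E\le E_*+A/N$, the complement of $\mathcal R_K$ has negligible probability.*

*Proof.* Fix $x_0$ and decompose
$$
(\chi_{32b}*\phi)(x_0)=\sum_\ell\int g_\ell u,\qquad g_\ell(x)=\big[\partial^{-1}(\chi_\ell-\chi_{2\ell})\big](x_0-x),
$$
where $\ell=32b,64b,\dots\le N$. We have $\|g_\ell\|_2^2\le C\ell$ and $\|g_\ell'\|_2^2\le C/\ell$.

Put $\xi=\int g_\ell u$. Apply Lemma 4 with $s=1$, $B=1/b$, $Y=\int(\chi_{16b}*g)u$ and $g=g_\ell$. On $\mathcal G$ we obtain $\mathrm{div}_1a=\xi+$ negligible. By (4.2), we also have $\sum_ja(x_j)^2\lesssim\ell$ and $|\nabla\xi|^2\le C/\ell$ there.

Suppose $f$ is supported in $\mathcal G\cap\{\xi\ge t\}$, with $t\ge1$. Integration by parts gives, in $L^2(\Phi^2)$,
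$$
t\|f\|^2\lesssim\sqrt\ell\,\|f\|\,\|\nabla f\| . \tag{5.6}
$$
Take $f=\theta_0\vartheta\Psi/\Phi$, where $\vartheta$ rises linearly from $0$ at $\xi=t$ to $1$ at $\xi=t+L$. Put $p(t)=\langle\theta_0^2\mathbf 1_{\xi>t}\rangle$. By (2.4) and Lemmas 2 and 3,
$$
\|\nabla f\|^2\le\frac{A+1}{N}\|f\|^2+\frac{C\,p(t)}{\ell L^2}+\text{negligible}.
$$
Combine this with (5.6), using $\ell\le N$ and $\|f\|^2\ge p(t+L)$. If $L$ is a high enough power of $\log N$ and $t\ge L$, we get
$$
p(t+L)\le\tfrac12p(t)+\text{negligible}.
$$
After $m^2$ steps $p$ is negligible. The same argument applies to $-\xi$.

Hence, except with negligible probability, $|\chi_{32b}*\phi|\lesssim1$ at all integer points. On $\mathcal G$ we have $|\phi(x)-\phi(y)|\le C(b+|x-y|)$. Therefore $\|\phi\|_\infty\le Cb\le K/2$. ∎

For $v=0$ we have $S=0$ and $E_*=E_F$. So Lemma 5 applies in particular to the free ground state $\Delta$.

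## 6. The relativistic boson

### 6.1 Mapping to free fermions

Let $\mathsf M$ be the circulant $N\times N$ matrix, acting on the particle labels, with eigenvalue $c(k)$ on the vector $(e^{ikj})_j$ for $0<|k|<\pi$, and eigenvalue $1$ on constant vectors. It commutes with cyclic relabeling.

**Lemma 6.** *There is a diffeomorphism $T$ of configuration space, commuting with permutations, with the following properties. For any fixed $C_1$, both $T$ and $T^{-1}$ map $\mathcal R_{C_1K}$ into $\mathcal R_{CC_1K}$. On $\mathcal R_{C_1K}$, its Jacobian matrix $J$ satisfies*
$$
\Phi(Tx)^2\det J=\text{constant}\cdot\Delta(x)^2\,(1+\text{negligible}),\qquad \|J-\mathsf M^{-1/2}\|_{\rm op}\lesssim\delta .
$$

*Proof.* Take $B=B_0$. On $\mathcal R_{C_1K}$ we have $\|\chi_{1/B}*u\|_\infty\le CC_1KB\le\delta$, so (5.2) holds.

Write $Y=2S$ in the form (5.5). Its leading part is $\pi\int g\,(c-1)\mathcal Hu$ with $g=\phi$, and the rest has norm $\lesssim\delta^2$. Lemma 4 gives
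$$
a_s=\beta_s*\phi+\tilde a_s,\qquad \hat\beta_s=\frac{c-1}{2c_s},\qquad\|\tilde a_s\|\lesssim\delta .
$$
Let $T$ be the time-one map of $dx_j/ds=a_s(x_j)$. All particles obey the same scalar equation, so their order is preserved. Since $|a_s|\le C\|\phi\|_\infty$, Gronwall's inequality gives the statement about $\mathcal R$.

Along the flow, the logarithm of $\Delta^2e^{-2sS}\det J$ has derivative $\mathrm{div}_sa_s-2S$. This is independent of the configuration up to a negligible error, which proves the first identity.

It remains to estimate the matrix $\partial a_s(x_j)/\partial x_l$. Each arc of length $1/B$ contains $O(1/B)$ particles. By Schur's test, the matrix $(\chi_{1/B}*\mu)(x_j-x_l)$ therefore has norm $O(|\mu|)$. With one derivative on the kernel, its norm is $O(B|\mu|)$. There are three error terms:

- Moving the argument $x_j$ gives a diagonal matrix of norm $\lesssim BK$.
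- Moving $x_l$ in a factor $\mu*u$ of $\tilde a_s$ gives norm $\lesssim\|\tilde a_s\|BK/\delta$.
- Moving $x_l$ in the factor $\mu*\phi$ of $\tilde a_s$ gives norm $\lesssim\|\tilde a_s\|$.

All three are $\lesssim\delta$. The main term is
$$
-\beta_s(x_j-x_l)+\hat\beta_s(0)/N .
$$
The kernel $\beta_s$ is smooth and rapidly decreasing on the scale $R$. By Schur's test, replacing $x_j-x_l$ by $j-l$ costs $O(K/R)$. The resulting matrix is circulant, with eigenvalue $-\hat\beta_s(k)$ for $k\ne0$ and $0$ for $k=0$. Since $\int_0^1\hat\beta_s\,ds=\frac12\log c$, integrating the linear equation for $J$ proves the second statement. ∎

From now on, brackets and norms without further specification refer to the normalized weight $\Delta^2$. Define
$$
q(h,h')=\frac N{4\pi^2}\langle\nabla h,\mathsf M\nabla h'\rangle,\qquad q(h)=q(h,h).
$$
Let $f$ be supported in $\mathcal R_{C_1K}$, and put $h=f\circ T$. Equation (2.4) and Lemmas 3 and 6 give
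$$
\frac N{4\pi^2}\,\frac{\langle\Phi f,(H-E_*)\Phi f\rangle_{L^2}}{\|\Phi f\|^2_{L^2}}=\big(1+O(R^{-1/10})\big)\frac{q(h)}{\|h\|^2}+\text{negligible}. \tag{6.1}
$$

### 6.2 States

We now find the low eigenvalues of $q$. Put $z_l=\rho_{2\pi l/N}/\sqrt{|l|}$ and $\zeta=\exp(2\pi i\sum_jx_j/N)$.

We use the following result [20]. Under $\Delta^2$, any fixed joint moment of the $z_l$ and $\bar z_l$, $l>0$, equals that of independent standard complex Gaussians once $N$ is large enough.

Let $W_{\mathbf n}$ be the normalized Wick polynomial with leading monomial $\prod_{l\ne0}z_l^{n_l}$, and put $h_\lambda=\zeta^\nu W_{\mathbf n}$ for $\lambda=(\nu,\mathbf n)$. Any fixed finite family of these is orthonormal for large $N$. Indeed, states with different $\nu$ have different total momentum.

By (2.2) and direct differentiation,
$$
-\mathrm{div}_0\nabla z_l=\frac{4\pi^2}N|l|z_l+O(N^{-2}),\qquad
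\nabla z_l\cdot\nabla z_{l'}=\frac{4\pi^2}N|l|\,\delta_{l,-l'}+O(N^{-2}),
$$
$$
-\mathrm{div}_0\nabla\zeta^\nu=\frac{4\pi^2}N\nu^2\zeta^\nu,\qquad \nabla\zeta^\nu\cdot\nabla z_l=O(N^{-2}).
$$
Each error is $N^{-2}$ times a fixed polynomial in the $z$'s and $\zeta^{\pm1}$. Consider the vector field
$$
X_\lambda=W_{\mathbf n}\nabla\zeta^\nu+\zeta^\nu\sum_lc_l\,\frac{\partial W_{\mathbf n}}{\partial z_l}\nabla z_l .
$$
The Hermite equation gives
$$
-\mathrm{div}_0X_\lambda=\frac{4\pi^2}N\varepsilon_\lambda h_\lambda+O(N^{-2})\quad\text{in }L^2,
$$
where $\varepsilon_\lambda$ is the number (3.1).

On $\mathcal R_K$, the vector $\nabla z_l$ has length $O(N^{-1/2})$. Up to a relative error $O(K/N)$, it is an eigenvector of $\mathsf M$ with eigenvalue $c_l$. Also $\mathsf M\nabla\zeta^\nu=\nabla\zeta^\nu$. By Lemma 5 for the free system,
$$
\|\mathsf M\nabla h_\lambda-X_\lambda\|=O(R^{-1/5}N^{-1/2}).
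$$
Let $q_0$ denote $q$ with $\mathsf M=1$. Integrating by parts, we find for every $h$
$$
|q(h_\lambda,h)-\varepsilon_\lambda\langle h_\lambda,h\rangle|\le CR^{-1/5}\big(\|h\|+q_0(h)^{1/2}\big). \tag{6.2}
$$
The same estimate holds for $q_0$, with $c=1$.

To see that there are no other states, let $c_{\min}=\inf c\in(0,1]$. Fix an integer $j_0$ with $c_{\min}j_0\geq\varepsilon_n+1$. Let $\mathcal S$ be the span of the $h_\lambda$ with $\nu^2+\sum|l|n_l\le j_0$.

For large $N$, every $h\perp\mathcal S$ has $q_0(h)\ge j_0\|h\|^2$. Otherwise (6.2) would give $q_0\le j_0+o(1)$ on the unit sphere of a space of dimension $\dim\mathcal S+1$. This contradicts the free spectrum (2.1).

Hence $q(h)\ge(\varepsilon_n+1)\|h\|^2$ for $h\perp\mathcal S$. By (6.2), the mixed terms between $h'\in\mathcal S$ and $h\perp\mathcal S$ are at most $CR^{-1/5}(\|h'\|^2+\|h\|^2+q(h))$. It follows that

$$
\text{the } n\text{th min-max value of } q \text{ is } \varepsilon_n+O(R^{-1/5}). \tag{6.3}
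$$

### 6.3 Proof of the Theorem

Let $\theta$ be a Lipschitz cutoff equal to $1$ on $\mathcal R_K$ and supported in $\mathcal R_{2K}$, with $|\nabla\theta|\le1$.

For the upper bound, use the trial states $\Phi\cdot\big((\theta h)\circ T^{-1}\big)$, with $h$ in the span of the lowest $n+1$ functions $h_\lambda$. The cutoff has a negligible effect, by Lemma 5 for the free system. Equations (6.1) and (6.2) give
$$
E_n\le E_*+\frac{4\pi^2}N\big[\varepsilon_n+O(R^{-1/10})\big]. \tag{6.4}
$$
The choice $h=1$ gives $E_0\le E_*+$ negligible. Together with (5.4) and Lemma 3, this proves the statements about $E_0$.

For the lower bound, note that (5.4) and (6.4) allow us to apply Lemma 5 to the lowest $n+1$ eigenstates of $H$. On their span, multiplication by $\theta$ changes norms and energies negligibly. The functions $(\theta\Psi/\Phi)\circ T$, with $\Psi$ in this span, form a space of dimension $n+1$. Equations (6.1) and (6.3) then give the reverse of (6.4). This proves (3.2). ∎

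## 7. Beyond the threshold

Tomonaga's frequencies are real and positive as long as $\min v>-1$. The stronger condition in the Theorem is nevertheless needed. The value $-2/3$ is where mean-field theory of the kind developed in [21] predicts that the fluid contracts into a droplet.

**Proposition.** *If $v(0)<-2/3$ and $N^{1/3}\ll R\ll N$, then $N(E_1-E_0)\to0$.*

*Proof.* Distribute the fermions evenly over the cells of an arc of length $N/(1+t)+O(r)$, in Dirichlet ground states. By (A.1), the energy per particle is
$$
\frac{\pi^2}3+\pi^2t\Big[\frac{2+t}3+v(0)\Big]+o(1).
$$
For small fixed $t>0$ this is below $\pi^2/3$. The kinetic energy is always at least $E_F$, so the ground state has $\langle V\rangle\le-\gamma N$.

We may assume that the ground state is unique, since otherwise $E_1=E_0$. Then $\langle\rho_k\rangle=0$ by translation invariance. Applying (2.4) to the real and imaginary parts of $\rho_k$ gives $(E_1-E_0)\langle|\rho_k|^2\rangle\le Nk^2$. Therefore
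$$
\gamma N(E_1-E_0)\le\pi^2\sum_k|v(Rk)|\,k^2\le CN/R^3\to0 . \qquad ∎
$$

If also $\min v>-1$, the boson prediction $\varepsilon_1$ stays bounded away from zero, so (3.2) fails. Thus $-2/3$ cannot be replaced by any smaller number in the Theorem.

## 8. Summary and discussion

We have shown that the boson found in [1] for free fermions gives every fixed low-lying level of the interacting system, with Tomonaga's frequencies. The result holds for repulsion of any strength, for attraction up to the optimal bound, and for ranges down to a power of $\log N$. The cubic collective interaction enters through the recursion (5.3), which determines the ground state energy beyond all powers of $1/N$.

Two questions remain open here. We do not reach the thermodynamic limit at fixed $R$, where rare regions with large density fluctuations must occur. The error in (3.2) is also too large to resolve the splitting of degenerate levels by the cubic interaction.

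## Appendix A. Proof of Lemma 1

### A.1 The energy of an arc

Allow any number $M$ of fermions on $\mathbb T$, with $u$ still equal to the density minus one. Let $W$ be the convolution operator with symbol $\pi^2v(Rk)$, including $k=0$. Set
$$
\mathcal K=\sum_j(-\partial_j^2-\pi^2)+\tfrac23\pi^2N+\langle u,Wu\rangle,\qquad e=F(U)+1/r .
$$
Let $E(M)$ be the lowest eigenvalue of $\mathcal K$. For $M=N$ we have $\mathcal K=H-\pi^2N/3$.

For $n$ fermions in a cell of length $r'$, the Neumann and Dirichlet ground state energies are both $\pi^2n^3/(3r'^2)+O(n^2/r^2)$. Let $I$ be a union of cells, and let $u_I,U_I$ be the restrictions of $u,U$ to $I$. By (4.1), $\|\partial^jW\|_1\le CR^{-j}$ and $r/R\le1/r$,
$$
\langle u_I,Wu_I\rangle=\langle U_I,WU_I\rangle+O\Big(\frac1r\int_I(1+F)\Big).
$$
So, with either boundary condition on the cells, the part of $\mathcal K$ internal to $I$ has ground state energy
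$$
\pi^2\int_IF(U)+\langle U_I,WU_I\rangle+O\Big(\frac1r\int_I(1+F)\Big) \tag{A.1}
$$
at given cell occupations. Since $F\ge\frac23U^2$ and $\min v>-\frac23$, the first two terms add up to a value between $\gamma\int_IF$ and $C\int_IF$. Taking $I=\mathbb T$ gives
$$
\mathcal K\ge\gamma\int F(U)-CN/r,\qquad E(N)\le CN/r . \tag{A.2}
$$

For two cells $\alpha,\alpha'$ at distance $d$, (4.1) also gives
$$
|\langle u_\alpha,Wu_{\alpha'}\rangle|\le C\frac{r^2}R\Big(1+\frac dR\Big)^{-7}\Big(|U_\alpha|+\frac1r\Big)\Big(|U_{\alpha'}|+\frac1r\Big). \tag{A.3}
$$
For an arc $I$, put $\tau_I(x)=(1+\mathrm{dist}(x,\partial I)/R)^{-5}$. Summing (A.3) shows that the interaction between $I$ and its complement is at most $C\int\tau_Ie$ in absolute value. If fewer than two cells lie outside an arc, we enlarge it to $\mathbb T$ and put $\tau_I=0$.

### A.2 Replacing the state on an arc

Let $I^+$ be $I$ together with its two adjacent cells, which we call the end cells. Choose smooth functions with $f_{\rm in}^2+f_{\rm out}^2=1$, where $f_{\rm in}=1$ on $I$, $f_{\rm in}=0$ off $I^+$, and both derivatives are $O(1/r)$.

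Given an $M$-particle state $\Psi$, form the functions
$$
\binom Mn^{1/2}\prod_{j\le n}f_{\rm in}(x_j)\prod_{j>n}f_{\rm out}(x_j)\,\Psi,\qquad 0\le n\le M .
$$
This labels each particle "in" or "out" and leaves the distribution of positions unchanged. The total kinetic energy increases by at most $C/r^2$ times the expected number of particles in the end cells.

Trace out the $n$ "in" particles. Then insert $n'$ fermions into $I$, where $n'$ may depend on $n$. Spread them as evenly as possible over the cells, in Dirichlet ground states, and call their step function $U'$. The "out" particles are supported off $I$. We therefore obtain a mixture of fermionic states with $M'=M-n+n'$ particles.

The particles removed from $I$ had at least the Neumann energy, so (A.1) bounds the old energy of $I$ from below and the new one from above. Interactions across $\partial I$ are bounded by (A.3).

An end cell holds at most $Cr(1+|U|)$ particles. Removing some of them changes the chemical potential and interaction terms by at most $C\int\tau_Ie$. To see this, use (A.3) with $1+|U|$ as the factor for an end cell, together with $\int\tau_I\ge\gamma R\ge\gamma r^2$.

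Altogether, with $\mathbb E$ the expectation over positions and labels,
$$
\mathbb E\,E(M')\le\langle\mathcal K\rangle_\Psi+\mathbb E\Big[-\gamma\!\int_IF(U)+C\!\int_IF(U')+C\frac{|I|}r+C\!\int\tau_Ie\Big]. \tag{A.4}
$$
We shall also use
$$
\big|n-|I|\big|\le\int_{I^+}|U|+4r . \tag{A.5}
$$

### A.3 Changing the particle number

We claim that for all $M$,
$$
E(N)\le E(M)+Cr+Cr^{-1/2}|M-N| . \tag{A.6}
$$
Fix $A\ge1$, and let $M$ minimize $E(M)+Ar^{-1/2}|M-N|$. Put $d=N-M$ and $\ell=\max(R,\sqrt r\,|d|)$. Since $E(M)+Ar^{-1/2}|d|\le E(N)$, (A.2) gives $\ell\le CN$. It also gives $\langle\int e\rangle\le CN/r$ in the $M$-particle ground state.

By averaging over positions, we can choose an arc $I$, possibly all of $\mathbb T$, with length comparable to $\ell$ and
$$
\Big\langle\int_{I^+}e+\int\tau_Ie\Big\rangle\le C\ell/r .
$$
Take $n'=\max(n+d,0)$. For $t\ge-1$, $F(t)$ is comparable to the convex function $t^2+|t|^3$. So (A.5) and Jensen's inequality give $\mathbb E\int_IF(U')\le C\ell/r$. By (A.5) and Chebyshev's inequality, the event $n+d<0$ has probability at most $C/r\le1/2$.

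Outside this event, $M'=N$. On it, $M'$ lies between $N$ and $M$, so $E(M')\ge E(M)$ by the choice of $M$. Thus (A.4) gives
$$
E(N)-E(M)\le C\ell/r\le C_2\big(r+r^{-1/2}|d|\big),
$$
with $C_2$ independent of $A$. Choose $A\ge C_2$. Then the minimum of $E(M)+Ar^{-1/2}|M-N|$ is at least $E(N)-C_2r$, which is (A.6).

### A.4 Averaging over arcs

Apply (A.4) to an arbitrary $N$-particle state, with $n'=|I|$, so that $U'=0$. Use (A.5), (A.6) and $Cr^{-1/2}|U|\le\frac\gamma2F+C'/r$. This gives the operator inequality
$$
H-E_0\ge\frac\gamma2\int_IF(U)-C\int\tau_Ie-C|I|/r-Cr .
$$
Let $I$ be the union of the cells meeting $[x_0-\sigma,x_0+\sigma]$. Average over $\sigma>0$ with probability density $2(AR)^{-1}(1+\sigma/AR)^{-3}$, for a new constant $A\geq1$.

Put $w(x)=(1+|x-x_0|/AR)^{-2}$. The average of $\mathbf 1_I$ is at least $w$, and the average of $\tau_I$ is at most $Cw/A$. Both $\int w$ and the average of $|I|$ are $O(AR)$. For $A$ a sufficiently large constant,
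$$
H-E_0\ge\frac\gamma4\int wF(U)-Cr ,
$$
which implies Lemma 1. ∎

## Appendix B. Proof of the rules (5.1)

The kernel of a multiplier $f$ on $\mathbb R$ has $L^1$ norm at most $C\|f\|_2^{1/2}\|f'\|_2^{1/2}$. Periodization does not increase this norm. Since $c$, $1/c$ and $kc'(k)$ are bounded, we get
$$
\|e^{-t\omega}\|_1\le C,\qquad\|\partial e^{-t\omega}\|_1\le C/t .
$$
Thus $\|\mu\|_1\le|\mu|\le C\|\mu\|_1$. The norm $|\mu|$ is translation invariant, and $e^{-t\omega}$ is a contraction for it. The contraction property avoids a loss exponential in the degree.

For $t\ge N$, the Fourier series gives $\|\partial e^{-t\omega}\|_1\le CN^{-1}e^{-\gamma t/N}$. Writing $\tilde\chi=\chi_{1/B}$, we therefore have
$$
\int_0^\infty\|\partial e^{-t\omega}\tilde\chi\|_1dt\le C\log N .
$$
We also have the elementary bounds
$$
\|\mathcal H\tilde\chi\|_1\le C\log N,\qquad\|\partial\tilde\chi\|_1\le CB,\qquad\|\partial\tilde\chi\|_\infty\le CB^2 .
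$$

The product rule and the bound on $\int uA$ follow from the definition of the norm. Convolution of $A$ with a measure $\mu$ is an integral of translates of $A$, so $\|\mu*A\|\le\|\mu\|_1\|A\|$. Since $A=\tilde\chi*A$, this gives the rules for $\mathcal H$ and $\partial$.

Differentiating a term of $P$ removes one factor $\mu_i*u$ and convolves the rest with the reflection of $\mu_i$. There are $\lesssim1$ factors, so $\|P'\|\lesssim\|P\|/\delta$.

The operation $\Theta$ replaces one factor by the number $-(\partial\tilde\chi*\mu_i)(0)$, multiplies by $1+u$ and integrates. Hence $\|\Theta A\|\lesssim B^2\delta^{-1}\|A\|\le\delta^2\|A\|$.

In $\int A\,u\mathcal Hu$, the two momenta have the same sign and their sum is at most $B$ in modulus. Both factors $u$ may therefore be replaced by $\tilde\chi*u$, which gives the stated bound.

Finally, $\Omega^{-1}P=\int_0^\infty P[e^{-t\omega}u]\,dt$, so
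$$
D\Omega^{-1}P=\int_0^\infty(\partial e^{-t\omega}\tilde\chi)*P'[e^{-t\omega}u]\,dt .
$$
The contraction property gives $\|P'[e^{-t\omega}u]\|\le\|P'\|$, and the last rule follows. ∎
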